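\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{url,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Nearly Truthful Selection of the Core for All Concave Utilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The core is a demanding fairness standard for participatory budgeting, but the usual ways of selecting it can be manipulated by a single voter, however large the electorate. Previous mechanisms with vanishing incentives to lie either assume homogeneous utilities or weaken the notion of a blocking coalition. They also incur an additive error and may fail with small probability. We show that these concessions are unnecessary. For $n$ voters with arbitrary monotone concave utilities over $k$ projects, we give a mechanism that \emph{always} returns an allocation in the $(1+\eps)$-approximate multiplicative core, and in which one voter can redirect only an $\tilde O(k/(\eps^2 n))$ fraction of the budget in expectation. The resulting incentive to lie is optimal in $n$ up to logarithmic factors, as we show by an $\Omega(1/n)$ lower bound for three projects and linear utilities. The construction uses the existence of the core as a black box, and so it extends to indivisible projects. For separable concave utilities, which include the saturating utilities used to model real ballots, we give a second mechanism. It is deterministic, runs in polynomial time, and is nearly truthful as soon as $n$ is polylogarithmic in $k$.
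\end{abstract}

\section{Introduction}
In participatory budgeting, the residents of a city vote on how to divide public money among projects. A rule for this task should treat every group of residents fairly, and it should not reward residents who misstate their preferences. Fain, Goel, and Munagala~\cite{FGM} proposed the core as the standard of fairness, and asked whether it can be reconciled with truthful voting in a large electorate. They gave a positive answer for linear, and more generally homogeneous, utilities. Their answer does not cover projects with funding caps, which is the model they use for real elections. In this paper we answer the question for every monotone concave utility function, and we determine the rate at which the incentive to lie can vanish.

\paragraph{Model of Fairness:}
There are $n\ge 2$ voters and $k\ge 2$ projects, and the budget is $1$. We write $|x|$ for the $\ell_1$ norm of $x$. An \emph{allocation} is a vector $x\in\R^k_+$ with $|x|\le 1$. Voter $i$ has a utility function $U_i:\R^k_+\to\R_+$, and a \emph{profile} lists one such function for each voter.

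\begin{definition}
\label{def:core}
For $\alpha\ge1$, a nonempty set $S$ of voters \textbf{$\alpha$-blocks} $x$ if there is $y\in\R_+^k$ with $|y|\le |S|/n$ and $U_i(y)>\alpha U_i(x)$ for every $i\in S$. An allocation is in the \textbf{$\alpha$-core} if no set $\alpha$-blocks it.
\end{definition}

This is the multiplicative approximate core of~\cite{FGM}. It is unaffected by rescaling a voter's utility, and it protects a single voter as firmly as it protects a majority. An additive approximation does not. With normalized linear utilities, an additive error of $\eps$ promises nothing to any group of fewer than $\eps n$ voters.

\paragraph{Some Clarifying Examples:}
Take two projects and linear utilities. The first example is from~\cite{FGM}. Two voters have coefficients $(1/3,2/3)$ and $(2/3,1/3)$, and all others have $(1/2,1/2)$. The Lindahl equilibrium is $(1/2,1/2)$. If the first voter reports $(0,1)$, the equilibrium becomes $(0,1)$. She moves half of the budget and gains $1/6$, whatever the value of $n$.

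An obvious remedy is to poll a small random sample, since a voter who is rarely consulted has little to gain. Now suppose that $n-1$ voters value only the first project and the last voter values only the second. The poll almost always misses the last voter and gives her nothing, so its outcome is not in the $\alpha$-core for any $\alpha$. A mechanism must therefore respond to each individual report, while making sure that no report moves much money.

\paragraph{High-level goals:}
Sections~\ref{sec:concave}, \ref{sec:separable}, and~\ref{sec:lower} take up the following questions in turn.
\begin{itemize}
\item Is the core compatible with vanishing incentives to lie when utilities are only assumed to be concave?
\item Can such a mechanism run in polynomial time for the utilities that model real elections?
\item How quickly can the incentive to lie vanish?
\end{itemize}

\subsection{Utility Functions}
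We call a utility function {\sc Concave} if it is continuous, non-decreasing, and concave, with $U(0)=0$. This class allows arbitrary mixtures of substitutes and complements, and it requires no smoothness. A {\sc Concave} utility is {\sc Separable} if it has the form
\[
U_i(x)=\sum_j f_{ij}(x_j),\qquad f_{ij}(0)=0 .
\]
{\sc Separable} utilities include linear utilities and the scalar separable utilities of~\cite{FGM}. They also include the \emph{saturating} utilities $\sum_j u_{ij}\min(x_j/s_j,1)$, where $s_j$ is the cost of project $j$.

We will often use the fact that a {\sc Concave} utility satisfies
\begin{equation}
\label{eq:scale}
U(\mu x)\ge \mu\, U(x)\qquad\mbox{for all }\mu\in[0,1].
\end{equation}

\subsection{Truthfulness and Mechanisms}
A \emph{mechanism} $M$ maps a reported profile to a possibly random allocation. There are no payments. Two profiles are \emph{adjacent} if they differ in the report of one voter.

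\begin{definition}
A mechanism is \textbf{$\delta$-truthful} for a voter if, whatever the others report, no misreport raises her expected utility by more than $\delta$.
\end{definition}

The value of $\delta$ depends on the units in which utility is measured. Our upper bounds control the following quantity, which does not.

\begin{definition}
A mechanism has \textbf{influence} at most $\Delta$ if, for all adjacent profiles $P$ and $P'$, the random allocations $M(P)$ and $M(P')$ can be coupled so that $\E|M(P)-M(P')|\le\Delta$.
\end{definition}

Suppose that a voter's true utility is $L$-Lipschitz, meaning $|U(x)-U(x')|\le L|x-x'|$. Then a mechanism of influence $\Delta$ is $L\Delta$-truthful for her. If $s$ voters misreport together, changing their reports one at a time shows that she gains at most $sL\Delta$. Linear utilities with the normalization of~\cite{FGM} have $L\le 1$, and saturating utilities have $L=\max_j u_{ij}/s_j$. The mechanism need not know $L$, and neither the reports nor the other voters' utilities need be Lipschitz.

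\subsection{Our Results}
Throughout, $\eps\in(0,1]$ is rational. Our main result applies to all {\sc Concave} utilities.

\begin{theorem}
\label{thm:main}
For {\sc Concave} utilities, there is a randomized mechanism whose output is always in the $(1+\eps)$-core of the reported profile, and whose influence is
\[
O\!\left(\frac{k\,\log(2/\eps)\,\log^2 n}{\eps^2\, n}\right).
\]
It uses only comparisons between bundles and runs in time $(nk/\eps)^{O(k)}$.
\end{theorem}

Core allocations for general concave utilities come from a fixed point theorem, which offers no control over how they vary with the profile. We never try to control this. We instead build the allocation in $O(\log n)$ stages. Each stage halves the number of voters who must be ignored for the allocation to be stable, and spends half as much as the stage before. Later stages are more sensitive to a single report, but they have proportionally less money to move, so each stage contributes $\tilde O(k/n)$ to the influence. The same argument turns existence theorems for approximately stable sets of indivisible projects into mechanisms of low influence (Corollary~\ref{cor:indivisible}).

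For {\sc Separable} utilities we remove the randomness and the exponential running time. The dependence on $k$ becomes logarithmic, at the price of a slower rate in $n$.

\begin{theorem}
\label{thm:separable}
For {\sc Separable} utilities, there is a deterministic mechanism whose output is in the $(1+\eps)$-core of the reported profile, and whose influence is
\[
O\!\left(\frac{\log(nk/\eps)}{\sqrt{\eps n}}\right).
\]
Given value oracles for the functions $f_{ij}$, it runs in time polynomial in $n$, $k$, $1/\eps$, and the length of the oracle answers.
\end{theorem}

Finally, the dependence on $n$ in Theorem~\ref{thm:main} is the right one. The lower bound concerns actual gains from lying, and not only influence.

\begin{theorem}
\label{thm:lower}
Let $k\ge 3$, let $n$ be even, and let $\eps\le 1/200$. Consider linear utilities with coefficients in $[0,1]$. If a mechanism always returns an allocation in the $(1+\eps)$-core of the reported profile and is $\delta$-truthful for all voters, then $\delta\ge 1/(15n)$.
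\end{theorem}

Thus, for fixed $k\ge3$ and fixed small $\eps$, the best achievable incentive to lie is $\tilde\Theta(1/n)$. This holds for linear utilities and for the class of all $1$-Lipschitz {\sc Concave} utilities alike. We do not have matching lower bounds in $k$ or in $\eps$.

\subsection{Related Work}
The closest work is that of Fain, Goel, and Munagala~\cite{FGM}. They apply the exponential mechanism of McSherry and Talwar~\cite{MT} to a score derived from proportional fairness. For homogeneous utilities and $k=o(\sqrt n)$, their mechanism is $O(\delta)$-truthful and, with probability $1-1/n$, has additive core error $O(k\log n/(\delta\sqrt n))$. For normalized linear utilities, this brings both errors below $\eps$ when $n$ is about $k^2/\eps^4$. Up to logarithmic factors in $n$ and $1/\eps$, Theorem~\ref{thm:main} needs $k/\eps^3$ voters and Theorem~\ref{thm:separable} needs $\log^2 k/\eps^3$ voters, for a stronger guarantee.

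Kananian, Sujanani, and Zahedi~\cite{KSZ} maximize Nash welfare under differential privacy. They allow smooth concave utilities, and they obtain an approximate core with an additive error, with high probability. In their definition, a coalition spends the whole budget and its utilities are then multiplied by $|S|/n$. By~\eqref{eq:scale}, this is a weaker requirement than Definition~\ref{def:core}. Under Definition~\ref{def:core}, maximizing Nash welfare guarantees only a factor of $2-1/n$ for concave utilities~\cite{PV}. Unlike the mechanisms of~\cite{FGM,KSZ}, ours make no claim to differential privacy.

Exact truthfulness conflicts with efficiency and fairness in this model~\cite{Hylland,BBPS}. Aziz, Lederer, and Vollen~\cite{ALV} study multiplicative relaxations of truthfulness for approval utilities.

The core is nonempty by the theorems of Scarf~\cite{Scarf} and Foley~\cite{Foley}. Kroer and Peters~\cite{KP} found a convex program for the Lindahl equilibrium with funding caps, and applied it to separable piecewise-linear utilities by splitting projects into segments. Section~\ref{sec:separable} builds on both of these ideas. What is new there is the regularization and the bound on influence. Pyne and Verma~\cite{PV} show that, under the PCP-for-PPAD conjecture, finding a $(1+\eps)$-core allocation for concave utilities is PPAD-hard for some constant $\eps>0$. One should therefore not expect a running time polynomial in $k$ in Theorem~\ref{thm:main}.

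Influence is a worst-case form of the earth mover sensitivity of Varma and Yoshida~\cite{VY}. Entropy regularization has been used to stabilize algorithms by Kumabe and Yoshida~\cite{KY1}, who also study Lipschitz core allocations for games with transferable utility~\cite{KY2}. Our selection rule is a variant of the power mechanism of Epasto et al.~\cite{EMMZ}. The idea of spending geometrically decreasing budgets on the voters who remain unsatisfied appears in the work of Jiang, Munagala, and Wang~\cite{JMW}, where it is used to prove existence.

\subsection{Roadmap}
Section~\ref{sec:concave} proves Theorem~\ref{thm:main} and its extension to indivisible projects. Section~\ref{sec:separable} proves Theorem~\ref{thm:separable}, and Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. The three sections can be read independently.

\section{Concave Utilities: Mechanism Design}
\label{sec:concave}
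Fix a reported profile. For $x,y\in\R_+^k$, let
\[
S(y,x)=\{i: U_i(y)>U_i(x)\}
\]
be the set of voters who strictly prefer $y$ to $x$. We use the parameters
\[
\beta=\eps/10,\qquad T=\lceil\log_2 n\rceil,\qquad g=\beta/T .
\]

\subsection{The Scoring Function and its Repair}
We need the classical existence of the core, in a form that allows unequal endowments.

\begin{lemma}
\label{lem:scarf}
For any $e_1,\dots,e_n\ge0$ there is $z\in\R^k_+$ with $|z|\le\sum_i e_i$ such that $\sum_{i\in S(y,z)}e_i\le |y|$ for all $y\in\R_+^k$.
\end{lemma}
\begin{proof}
Consider the cooperative game in which a coalition $S$ can attain a payoff vector $u$ if some $y$ with $|y|\le\sum_{i\in S}e_i$ has $U_i(y)\ge u_i$ for all $i\in S$. These payoff sets are closed, downward closed, and bounded above on $S$. Scarf's theorem~\cite{Scarf} states that if such a game is balanced, then the grand coalition can attain a vector that no coalition can improve strictly for all of its members.

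To check balancedness, let $\lambda_S\ge0$ satisfy $\sum_{S\ni i}\lambda_S=1$ for every $i$. Suppose that each $S$ with $\lambda_S>0$ attains $u$ through a bundle $y_S$. Then $\bar y=\sum_S\lambda_Sy_S$ has $|\bar y|\le\sum_ie_i$. By monotonicity and concavity, $U_i(\bar y)\ge U_i(\sum_{S\ni i}\lambda_Sy_S)\ge u_i$. So the grand coalition attains $u$, as required.

Let $z$ attain the vector given by Scarf's theorem. If $\sum_{i\in S(y,z)}e_i>|y|$, then $S(y,z)$ is nonempty, can afford $y$, and improves on that vector. This is a contradiction.
\end{proof}

Let $Y$ be the finite set of all $y\in\R^k_+$ with $|y|\le2$ whose coordinates are multiples of $\beta/(nk)$. We test an allocation only against deviations in $Y$. Its score is the smallest fraction of the electorate that must be ignored for it to pass every test.

\begin{definition}
For $c\ge1$, the \textbf{deficit} $d_c(x)$ is the minimum of $\frac1n\sum_ir_i$ over all $r\in[0,1]^n$ that satisfy
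\begin{equation}
\label{eq:deficit}
\sum_{i\in S(y,x)}(1-r_i)\le c\,n\,|y|\qquad\mbox{for all } y\in Y.
\end{equation}
\end{definition}

The choice $r=(1,\dots,1)$ is feasible, so the deficit is well defined. It has three immediate properties.
\begin{enumerate}[(D1)]
\item If $d_c(x)=0$, then $|S(y,x)|\le cn|y|$ for all $y\in Y$.
\item If $x'\ge x$ coordinatewise, then $d_c(x')\le d_c(x)$, because $S(y,x')\subseteq S(y,x)$.
\item Changing the report of voter $i$ changes $d_c(x)$ by at most $1/n$. Indeed, a solution for either profile becomes a solution for the other once we set $r_i=1$.
\end{enumerate}
The next lemma shows that a small deficit can be removed entirely by a small amount of extra spending.

\begin{lemma}
\label{lem:repair}
\begin{enumerate}[(a)]
\item There is $z\in\R_+^k$ with $|z|\le1$ and $d_1(z)=0$.
\item If $d_c(x)\le\phi$, there is $z\in\R^k_+$ with $|z|\le\phi/g$ and $d_{c+g}(x+z)=0$.
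\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is Lemma~\ref{lem:scarf} with $e_i=1/n$. For (b), let $r$ attain $d_c(x)$ and apply Lemma~\ref{lem:scarf} with $e_i=r_i/(gn)$. This gives $z$ with $|z|\le\phi/g$. For every $y\in Y$, monotonicity implies that $S(y,x+z)$ is contained in both $S(y,x)$ and $S(y,z)$. Hence
\[
|S(y,x+z)|\le\sum_{i\in S(y,x)}(1-r_i)+\sum_{i\in S(y,z)}r_i\le cn|y|+gn|y| .\qedhere
\]
\end{proof}

\subsection{Stable Selection}
The repair in Lemma~\ref{lem:repair} may change completely when one voter changes her report. We therefore settle for an approximate repair, drawn from a distribution that changes slowly. The weights below vanish above a threshold, so the selected point always has a low score.

\begin{lemma}
\label{lem:select}
Let $Z$ be a finite set, let $p\ge\max(2,\ln|Z|)$ be an integer, and let $\phi>0$. For a function $s:Z\to\R_+$ with minimum $0$, let $\pi_s$ be the distribution on $Z$ with
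\[
\pi_s(z)\ \mbox{ proportional to }\ \max\{0,\,1-s(z)/\phi\}^p .
\]
Then $s(z)<\phi$ on the support of $\pi_s$. If $s'$ also has minimum $0$ and $|s(z)-s'(z)|\le1/n$ for all $z$, then the total variation distance between $\pi_s$ and $\pi_{s'}$ is at most $ep/(\phi n)$.
\end{lemma}
\begin{proof}
The first claim is clear. Let $a_z=\max\{0,1-s(z)/\phi\}$ and $W=\sum_za_z^p$, and define $a'_z$ and $W'$ in the same way from $s'$. Both sums are at least $1$. By symmetry, assume $W\ge W'$. Writing $(\cdot)_+$ for the positive part, the total variation distance is
\[
\sum_z\left(\frac{a_z^p}{W}-\frac{(a'_z)^p}{W'}\right)_+\le\frac1W\sum_z\left(a_z^p-(a'_z)^p\right)_+\le\frac{p}{\phi nW}\sum_za_z^{p-1}.
\]
The last step uses $a^p-(a')^p\le pa^{p-1}(a-a')$ and $|a_z-a'_z|\le1/(\phi n)$. By H\"older's inequality, $\sum_za_z^{p-1}\le|Z|^{1/p}W^{1-1/p}\le eW$.
\end{proof}

\subsection{The Staged Mechanism}
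For $b,h>0$, let $G(b,h)$ be the set of all $z\in\R^k_+$ with $|z|\le b+h$ whose coordinates are multiples of $h/k$. Rounding up shows that every $z$ with $|z|\le b$ is dominated coordinatewise by a point of $G(b,h)$. The number of points is
\[
|G(b,h)|=\binom{\lfloor k(b/h+1)\rfloor+k}{k}\le\big(e\,(b/h+2)\big)^k .
\]
Define
\[
c_t=1+tg,\qquad \phi_t=\beta g\,2^{-t},\qquad b_t=\phi_{t-1}/g=\beta\,2^{1-t}.
\]
Let $Z_0=G(1,\beta)$, and let $Z_t=G(b_t,b_t)$ for $1\le t\le T$. Put $p=\lceil k\ln(e(1/\beta+2))\rceil$, so that $p\ge\ln|Z_t|$ for every $t$. None of these objects depends on the reports.

\begin{definition}
The \textbf{staged mechanism} starts from $x_{-1}=0$. In stage $t=0,1,\dots,T$, it scores each $z\in Z_t$ by
\[
s_t(z)=d_{c_t}(x_{t-1}+z),
\]
chooses $z_t\in Z_t$, and sets $x_t=x_{t-1}+z_t$. For $t<T$, it draws $z_t$ from the distribution of Lemma~\ref{lem:select} with score $s_t$ and threshold $\phi_t$. For $t=T$, it takes the lexicographically first point of score $0$. The output is $x=x_T/(1+5\beta)$.
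\end{definition}

\begin{lemma}
\label{lem:invariant}
In every execution, each score $s_t$ has minimum $0$, so the mechanism is well defined. Moreover, $d_{1+\beta}(x_T)=0$ and $|x|\le1$.
\end{lemma}
\begin{proof}
For $t=0$, round up the point in Lemma~\ref{lem:repair}(a) and use (D2). Now let $t\ge1$ and suppose that the claim holds for $t-1$. Lemma~\ref{lem:select} gives $d_{c_{t-1}}(x_{t-1})<\phi_{t-1}$. By Lemma~\ref{lem:repair}(b), some $z$ with $|z|\le b_t$ has $d_{c_t}(x_{t-1}+z)=0$. Rounding it up gives a point of $Z_t$ with score $0$.

Since $c_T=1+\beta$, the last stage ensures $d_{1+\beta}(x_T)=0$. Finally, $|x_T|\le1+\beta+\sum_{t\ge1}2b_t\le1+5\beta$.
\end{proof}

\begin{lemma}
\label{lem:core}
The output is always in the $(1+\eps)$-core.
\end{lemma}
\begin{proof}
Suppose that $S$ blocks through $y$, and let
\[
\mu=\frac{1+5\beta}{1+10\beta}\le1-2.5\beta .
\]
For each $i\in S$, two applications of~\eqref{eq:scale} give
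\[
U_i(\mu y)\ge\mu U_i(y)>(1+5\beta)\,U_i(x)\ge U_i(x_T).
\]
Round $\mu y$ up to a vector $\hat y$ whose coordinates are multiples of $\beta/(nk)$. Since $|S|\ge1$,
\[
|\hat y|\le\mu|S|/n+\beta/n\le(1-1.5\beta)|S|/n .
\]
Thus $\hat y\in Y$ and $S\subseteq S(\hat y,x_T)$. Lemma~\ref{lem:invariant} and (D1) now give $|S|\le(1+\beta)(1-1.5\beta)|S|<|S|$, a contradiction.
\end{proof}

\begin{lemma}
\label{lem:influence}
The influence of the staged mechanism is at most
\[
\frac{2epT}{\beta^2n}+\frac{16epT^2}{\beta n}+\frac1n .
\]
\end{lemma}
\begin{proof}
Run the mechanism on two adjacent profiles. As long as the two runs agree, couple their next choices so that they differ with probability equal to their total variation distance. After the first disagreement, continue the runs independently.

Suppose that the runs agree before stage $t<T$. The common vector $x_{t-1}$ arises in an execution for each profile, so both scores have minimum $0$ by Lemma~\ref{lem:invariant}. They differ by at most $1/n$, by (D3). Lemma~\ref{lem:select} therefore bounds the probability that the first disagreement occurs in stage $t$ by $ep/(\phi_tn)$. We now bound the contribution of each stage to the expected distance between the outputs.
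\begin{itemize}
\item If the first disagreement is in stage $0$, the outputs differ by at most $2$. The contribution is at most $2ep/(\beta gn)$.
\item If it is in stage $t$ with $1\le t<T$, each run spends at most $\sum_{t'\ge t}2b_{t'}\le4b_t$ from that stage on. So the outputs differ by at most $8b_t=16\phi_t/g$. The contribution is at most $16ep/(gn)$, which does not depend on $t$.
\item If it is in stage $T$, the outputs differ by at most $4b_T\le8\beta/n\le1/n$.
\end{itemize}
Adding these bounds and substituting $g=\beta/T$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Lemmas~\ref{lem:core} and~\ref{lem:influence}, noting that $p=O(k\log(2/\eps))$. Each score is the value of a linear program with $n$ variables and $|Y|=(nk/\eps)^{O(k)}$ constraints, and these constraints are determined by comparisons between bundles. The mechanism evaluates at most $(T+1)e^p$ scores. It never needs to compute the points of Lemma~\ref{lem:scarf}, which serve only to show that a score of $0$ is available.
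\end{proof}

\subsection{Indivisible Projects}
Concavity was used only in Lemma~\ref{lem:scarf} and in the final rescaling and rounding. The construction therefore applies to other models. Suppose that project $j$ is indivisible and has rational cost $\kappa_j>0$, and write $\kappa(W)$ for the cost of a set $W$. Utilities are arbitrary monotone functions of the funded set, and $S(W',W)$ is defined as before. A set $W$ with $\kappa(W)\le1$ is \emph{$\gamma$-stable} if $|S(W',W)|\le\gamma n\,\kappa(W')$ for every $W'$. We measure influence by the cost of the symmetric difference.

Say that a class of utilities \emph{admits factor $\gamma$} if, for every profile in the class and all rational $e_i\ge0$, there is a set $W$ with
\[
\kappa(W)\le\sum_ie_i\qquad\mbox{and}\qquad\sum_{i\in S(W',W)}e_i\le\gamma\,\kappa(W')\quad\mbox{for all }W'.
\]
Jiang, Munagala, and Wang~\cite{JMW} prove that a $32$-stable set exists for all monotone preferences, costs, and budgets. By replicating voters, the class of all monotone utilities admits factor $32$.

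\begin{corollary}
\label{cor:indivisible}
If a class of monotone utilities admits a rational factor $\gamma\ge1$, then it has a mechanism that always returns a $(1+\eps)\gamma$-stable set and whose influence satisfies the bound of Theorem~\ref{thm:main}.
\end{corollary}
\begin{proof}
Replace sums of bundles by unions, replace $|y|$ by cost, and let $Y$ consist of all sets. Let $Z_0$ consist of the sets of cost at most $1-2\beta$, and let $Z_t$ consist of the sets of cost at most $b_t$. Each of these families has at most $2^k\le e^p$ members. Put $c_t=\gamma\,(1/(1-2\beta)+tg)$, and output $x_T$ without rescaling.

The hypothesis with $e_i=(1-2\beta)/n$ gives a point of score $0$ in stage $0$. The proof of Lemma~\ref{lem:repair}(b), applied to a rational optimal $r$, now raises $c$ by $\gamma g$. So every later stage also has a point of score $0$. The output costs at most $1-2\beta+\sum_tb_t\le1$. It is $c_T$-stable, and $c_T\le(1+\eps)\gamma$. The proof of Lemma~\ref{lem:influence} is unchanged.
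\end{proof}

\section{Separable Utilities: Efficient Computation}
\label{sec:separable}
We now prove Theorem~\ref{thm:separable}. We add a small entropy term to the convex program of Kroer and Peters~\cite{KP}. This makes the optimal allocation stable, and we show that it costs each voter only a small fraction of her purchasing power.

\subsection{The Regularized Program}
Set
\[
\beta=\eps/10,\qquad N=\lceil nk/\beta\rceil,\qquad\sigma=1/N,\qquad m=kN,\qquad\tau=\beta\sigma,\qquad\eta=\beta/\lceil\log_2(nm)\rceil .
\]
Split each project $j$ into $N$ \emph{segments} $a=(j,t)$, each of which can absorb $\sigma$ units of money. There are $m$ segments in total. The value of segment $(j,t)$ to voter $i$, per unit of money, is
\[
u_{i,(j,t)}=\big(f_{ij}(t\sigma)-f_{ij}((t-1)\sigma)\big)/\sigma .
\]
Rescale $U_i$ so that $\max_au_{ia}=1$, and put $v_{ia}=\max(u_{ia},\tau)$. If all the $u_{ia}$ are zero, then voter $i$ values no allocation and belongs to no blocking set. In that case we put $v_{ia}=1$ for all $a$.

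For $w\in[0,\sigma]^m$, let $x(w)$ be the vector with $x(w)_j=\sum_tw_{(j,t)}$. By concavity, the values $u_{i,(j,t)}$ are non-increasing in $t$, and $f_{ij}$ lies above its piecewise-linear interpolation. Hence
\begin{equation}
\label{eq:segments}
U_i(x(w))\ge u_i\cdot w .
\end{equation}
Conversely, let $\hat y\in[0,1]^k$ have coordinates that are multiples of $\sigma$. Filling the initial segments of each project gives a vector $w$ with $x(w)=\hat y$ for which~\eqref{eq:segments} is an equality for every voter.

Let $b_{ia}$ denote the amount that voter $i$ spends on segment $a$, and write $w_a=\sum_ib_{ia}$. The feasible region is
\[
\mathcal P=\Big\{b\ge0\ :\ \sum_ab_{ia}=\frac1n\ \mbox{ for all }i,\quad w_a\le\sigma\ \mbox{ for all }a\Big\}.
\]
It does not depend on the reports, and it contains the uniform point $b^0_{ia}=1/(nm)$. With the convention $0\ln0=0$, we maximize
\[
F_v(b)=\sum_{i,a}b_{ia}\ln v_{ia}-\sum_{i,a}b_{ia}\ln\frac{b_{ia}}{w_a}-\eta\sum_aw_a\ln w_a .
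\]
The first term is linear. The second is concave, by the joint convexity of relative entropy. The vector $w$ is a probability vector, so by Pinsker's inequality the third term is $\eta$-strongly concave in $w$ with respect to the $\ell_1$ norm. Consequently, if $b$ maximizes $F_v$ and $b'\in\mathcal P$ has column sums $w'$, then
\begin{equation}
\label{eq:strong}
F_v(b)-F_v(b')\ge\frac\eta2\,|w-w'|^2 .
\end{equation}

\begin{lemma}
\label{lem:prices}
Let $b$ maximize $F_v$ over $\mathcal P$. Then all entries of $b$ are positive, and the prices $q_{ia}=b_{ia}w_a^{\eta-1}$ have the following properties.
\begin{enumerate}[(a)]
\item $\sum_iq_{ia}\le1$ for every segment $a$.
\item $q_i\cdot w\ge(1-\beta)/n$ for every voter $i$.
\item If $w'\in[0,\sigma]^m$ and $v_i\cdot w'>v_i\cdot w$, then $q_i\cdot w'>q_i\cdot w$.
\item $v_i\cdot w\ge\sigma$ for every voter $i$.
\end{enumerate}
\end{lemma}
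\begin{proof}
Write $F_v(b)=\sum b_{ia}\ln v_{ia}-\sum b_{ia}\ln b_{ia}+(1-\eta)\sum w_a\ln w_a$. Suppose that $b$ has $A>0$ zero entries and $C$ zero columns, so that $A\ge nC$. As $s\downarrow0$,
\[
F_v\big((1-s)b+sb^0\big)-F_v(b)=\frac{A-(1-\eta)nC}{nm}\,s\ln\frac1s+O(s).
\]
This is positive for small $s$, which contradicts optimality. So $b>0$.

The constraints are linear, so the Karush--Kuhn--Tucker conditions hold at $b$. They give multipliers $\lambda_i\in\R$ and $\nu_a\ge0$, with $\nu_a=0$ whenever $w_a<\sigma$, such that
\[
\ln v_{ia}-\ln b_{ia}+(1-\eta)\ln w_a-\eta=\lambda_i+\nu_a .
\]
Equivalently, $q_{ia}=\theta_ie^{-\nu_a}v_{ia}$, where $\theta_i=e^{-\eta-\lambda_i}>0$.

For (a), we have $\sum_iq_{ia}=w_a^\eta\le1$. For (b), we use $w_a\ge b_{ia}$ and Jensen's inequality:
\[
q_i\cdot w=\sum_ab_{ia}w_a^\eta\ge\sum_ab_{ia}^{1+\eta}\ge\frac{(nm)^{-\eta}}{n}\ge\frac{2^{-\beta}}n\ge\frac{1-\beta}n .
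\]
For (c), note that $\nu_a>0$ implies $w'_a-w_a\le0$. Therefore $q_i\cdot(w'-w)\ge\theta_i\,v_i\cdot(w'-w)>0$.

For (d), choose a segment $a$ with $v_{ia}=1$. If $w_a=\sigma$, we are done. Otherwise $\nu_a=0$, and so $\theta_i=q_{ia}\le1$ by (a). Then $v_i\ge q_i$ coordinatewise, and (b) gives $v_i\cdot w\ge(1-\beta)/n\ge\sigma$.
\end{proof}

\subsection{Fairness and Influence}
The mechanism computes a point $\tilde b\in\mathcal P$ whose value is within $\eta\sigma^2/2$ of the maximum of $F_v$. This is a concave maximization over an explicit polytope of polynomial size, to inverse polynomial accuracy. The ellipsoid method performs it deterministically in polynomial time~\cite{GLS}. With $\tilde w$ denoting the column sums of $\tilde b$, the output is
\[
\tilde x=\frac{x(\tilde w)+(\sigma,\dots,\sigma)}{1+k\sigma}.
\]
Clearly $|\tilde x|=1$. Let $b$ be an exact maximizer, with column sums $w$. By~\eqref{eq:strong}, $|\tilde w-w|\le\sigma$. Since $k\sigma\le\beta/n$, it follows that $\tilde x\ge x(w)/(1+\beta)$ coordinatewise.

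\begin{proof}[Proof of Theorem~\ref{thm:separable}]
We first show that $\tilde x$ is in the $(1+\eps)$-core. Suppose that $S$ blocks through $y$, and let $i\in S$. By Lemma~\ref{lem:prices}(d),
\[
u_i\cdot w\ge v_i\cdot w-\tau\ge(1-\beta)\,v_i\cdot w .
\]
Together with~\eqref{eq:scale} and~\eqref{eq:segments}, this gives $U_i(\tilde x)\ge\frac{1-\beta}{1+\beta}\,v_i\cdot w$.

Round each coordinate of $y$ up to a multiple of $\sigma$, and let $w'$ fill the corresponding initial segments. Then
\[
|w'|\le|y|+k\sigma\le(1+\beta)|S|/n\qquad\mbox{and}\qquad v_i\cdot w'\ge u_i\cdot w'\ge U_i(y).
\]
Let $\mu=\frac{1+\beta}{(1-\beta)(1+10\beta)}<1$. Since $U_i(y)>(1+10\beta)U_i(\tilde x)$, we get $v_i\cdot(\mu w')>v_i\cdot w$. Parts (b) and (c) of Lemma~\ref{lem:prices} now give $q_i\cdot(\mu w')>(1-\beta)/n$. Summing over $i\in S$ and using part (a),
\[
(1-\beta)\frac{|S|}n<\mu|w'|\le\mu(1+\beta)\frac{|S|}n .
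\]
This says that $1+10\beta<\big(\frac{1+\beta}{1-\beta}\big)^2$. But the right side is at most $1+5\beta$ for $\beta\le1/10$, a contradiction.

It remains to bound the influence. Let $v$ and $v'$ come from profiles that differ only for voter $i$. Let $b$ and $b'$ be exact maximizers for them, with column sums $w$ and $w'$. Apply~\eqref{eq:strong} to both programs and add the results. Everything cancels except the linear terms of voter $i$:
\[
\eta|w-w'|^2\le F_v(b)-F_v(b')+F_{v'}(b')-F_{v'}(b)=\sum_a(b_{ia}-b'_{ia})\ln\frac{v_{ia}}{v'_{ia}}\le\frac2n\ln\frac1\tau .
\]
The two outputs therefore differ by at most
\[
|w-w'|+2\sigma\le\sqrt{\frac{2\ln(1/\tau)}{\eta n}}+\frac1n .
\]
Since $\ln(1/\tau)=O(\log(nk/\eps))$ and $1/\eta=O(\log(nk/\eps)/\eps)$, this is the stated bound.
\end{proof}

\section{Linear Utilities: A Lower Bound}
\label{sec:lower}
The lower bound is a quantitative form of free riding. Two groups share a compromise project, and either group can shift money toward its own project by understating its value for the compromise.

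\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We use three projects, and nobody values any others. Consider the utilities
\[
A(x)=x_1+\tfrac34x_3,\qquad B(x)=x_2+\tfrac34x_3,\qquad A'(x)=x_1+\tfrac13x_3 .
\]
In the profile $P$, half of the voters report $A$ and half report $B$. Every allocation has $A(x)+B(x)\le3/2$, so one of the two groups has expected utility at most $3/4$. The construction is symmetric, so we may assume that $\E[A(M(P))]\le3/4$. Let $P'$ be the profile in which the first half report $A'$ instead.

Let $\alpha=1+\eps$, and let $x$ be any allocation in the $\alpha$-core of $P'$. Write $a=A'(x)$ and $b=B(x)$. Each group can spend $1/2$ on its own project, so $a,b\ge1/(2\alpha)$. Put
\[
s=a+\tfrac89b=x_1+\tfrac89x_2+x_3 .
\]
We claim that $s\ge1/\alpha$. Spending the entire budget on projects $1$ and $3$ realizes every utility pair on the segment from $(1,0)$ to $(1/3,3/4)$. The pair $(a/s,b/s)$ lies on the line through these two points. Its first coordinate is at most $1$, and it is at least $1/3$ because $a\ge1/(2\alpha)\ge4/9\ge4b/9$. So the pair lies on the segment. If $s<1/\alpha$, the whole electorate would therefore $\alpha$-block $x$. This proves the claim.

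Comparing coefficients shows that $A(x)=\frac{45}8s+\frac38a-5(x_1+x_2+x_3)$. Hence
\[
A(x)\ge\frac{45}{8\alpha}+\frac3{16\alpha}-5\ge\frac{93}{16}\cdot\frac{200}{201}-5>\frac34+\frac1{30}.
\]
Now pass from $P$ to $P'$ by changing one report at a time. Each of the $n/2$ steps is a possible misreport by a voter whose true utility is $A$, so it raises the expectation of $A$ by at most $\delta$. The total increase exceeds $1/30$, and therefore $\delta\ge1/(15n)$.
\end{proof}

\section{Conclusion}
After an arbitrarily small multiplicative relaxation, the core can be selected so that each voter controls little more than her own share of the budget, for a fixed number of projects. This holds for all concave utilities, for coalitions of every size, and in every execution of the mechanism. The incentive to lie then falls at the optimal rate of $1/n$, up to logarithmic factors. For the separable utilities that model real ballots, fairness, near truthfulness, and polynomial running time can be achieved together.

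Several questions remain open. We do not know whether the linear dependence on $k$ in Theorem~\ref{thm:main} is necessary for non-separable utilities, or what the best dependence on $\eps$ is. We also do not know whether a polynomial-time mechanism for separable utilities can attain the rate $1/n$. Finally, the example in the introduction shows that the Lindahl equilibrium stays manipulable in large electorates, but the core is a larger set. Is there a selection from the \emph{exact} core for which the incentive to lie vanishes?

\end{document}
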